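\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\scw}{scw}
\newcommand{\din}{d^{-}}
\newcommand{\dout}{d^{+}}
\newcommand{\cR}{\mathring{R}}

\begin{document}

\title{\textbf{Sets of Factors of Binary Words:\\ Shortest Witnesses and Enumeration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of binary words of length $n$ is \emph{representable} if it is the set of all length-$n$ factors of some word, called a \emph{witness} for the set. Tan and Shallit asked how long a shortest witness can be, and in particular whether length $(n-1)2^n$ always suffices. They also asked whether the number of sets with a circular witness has a growth constant. Both questions are answered here. For every $n\ge4$, the maximum length of a shortest witness is exactly $4^{n-2}+2^{n-2}+n$, so the suggested bound fails for all $n\ge7$. For circular witnesses the maximum is $4^{n-2}+3\cdot2^{n-2}-O(2^{3n/4})$, and it is found exactly whenever there is a primitive trinomial of degree $n-2$. The extremal sets come from sequences in which equal windows are far apart. Finally, the number of representable sets, ordinary or circular, is shown to be $\gamma^{2^n+o(2^n)}$ for a computable constant $\gamma$ with $1.626<\gamma<1.662$.
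\end{abstract}

\section{Introduction}
\label{sec:intro}

For every $n$ there is a circular binary word of length $2^n$ which contains all words of length $n$. This was known to Flye Sainte-Marie~\cite{FSM} in 1894, and it was found again in 1946 by de Bruijn~\cite{deB} and by Good~\cite{Good}. In the graph which is now named after de Bruijn, the words of length $n$ are the edges, and such a circular word is an Eulerian circuit. The same graph underlies the theory of shift registers~\cite{Gol}. Its subgraphs are used in genome assembly, where one is given a set of words of length $n$ and looks for a sequence with exactly these factors~\cite{PTW}. Finding a shortest such sequence is a Chinese postman problem~\cite{EJ,MGMB}.

Tan and Shallit~\cite{TS} studied the extremal and enumerative sides of this problem. Let $R_n$ be the family of nonempty subsets of $\{0,1\}^n$ which are the set of length-$n$ factors of a word, and let $\cR_n$ be the corresponding family for circular words. Let $\mu_n$ and $\nu_n$ be the largest possible lengths of a shortest witness in the ordinary and in the circular case, respectively. They proved that
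\[
\mu_n,\ \nu_n\le 4^{n-1}+2^{n-1}
\qquad\text{and}\qquad
2^{1/2}\le|\cR_n|^{1/2^n}\le10^{1/4},
\]
and they computed all these quantities for $n\le5$. The first two open problems in~\cite{TS} are the following.
\begin{enumerate}
\item Does $\lim_{n\to\infty}|\cR_n|^{1/2^n}$ exist?
\item Improve the bounds on $\mu_n$ and $\nu_n$. In particular, is $\mu_n\le(n-1)2^n$ for $n\ge2$?
\end{enumerate}
We are not aware of later progress on either problem. Our answers are given in the next three theorems.

\begin{theorem}
\label{thm:mu}
For every $n\ge4$,
\[
\mu_n=4^{n-2}+2^{n-2}+n .
\]
In particular, $\mu_n>(n-1)2^n$ for every $n\ge7$.
\end{theorem}

\begin{theorem}
\label{thm:nu}
For every $n\ge4$,
\[
4^{n-2}+3\cdot2^{n-2}-O(2^{3n/4})\ \le\ \nu_n\ \le\ 4^{n-2}+3\cdot2^{n-2}-2n+4 .
\]
The upper bound is attained if there is a primitive trinomial of degree $n-2$ over $\mathbb F_2$.
\end{theorem}

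\begin{theorem}
\label{thm:count}
The sequences $|R_n|^{1/2^n}$ and $|\cR_n|^{1/2^n}$ converge to a common limit $\gamma$. This limit is computable, and
\[
1.626<7^{1/4}\le\gamma\le58^{1/8}<1.662 .
\]
\end{theorem}

Several of our tools are known. The upper bounds start from the formulation of the directed postman problem as a flow problem~\cite{EJ}. The lower bounds use de Bruijn sequences whose two halves are almost de Bruijn sequences of the previous order. Extensions of de Bruijn sequences were studied by Becher and Heiber~\cite{BH}, and binary sequences with this kind of nesting were constructed by Repke and Rytter~\cite{RR}; see also~\cite{Sha}. We use a linear version, in which the positions of the two constant windows can be controlled. The enumeration cuts the de Bruijn graph into copies of one fixed graph, an idea which appears in the work of Collins, Dolinar, McEliece, and Pollara~\cite{CDMP}. The copies are selected by the least-window rule of Schleimer, Wilkerson, and Aiken~\cite{SWA}.

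Section~\ref{sec:prelim} translates witnesses into walks and collects the facts on m-sequences which are needed later. Section~\ref{sec:upper} expresses the length of a shortest witness by means of potentials and proves the upper bounds in Theorems~\ref{thm:mu} and~\ref{thm:nu}. The constructions which give the lower bounds are in Section~\ref{sec:construct}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, and Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the notation. Throughout the paper $\Sigma=\{0,1\}$, the terms \emph{factor} and \emph{window} have the same meaning, and $x[i,j]$ denotes the factor $x_i\cdots x_j$ of a word $x$.

\subsection{Witnesses and Walks in the de Bruijn Graph}

\begin{definition}
Let $S$ be a nonempty subset of $\Sigma^n$.
\begin{itemize}
\item A word $w$ is a \emph{witness} for $S$ if $S$ is the set of length-$n$ factors of $w$. If $S$ has a witness, then $S$ is \emph{representable}, and $\sw(S)$ is the least length of a witness.
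\item A word $w$ is a \emph{circular witness} for $S$ if $S$ is the set of length-$n$ factors of $www\cdots$. If $S$ has a circular witness, then $S$ is \emph{circularly representable}, and $\scw(S)$ is the least length of a circular witness.
\end{itemize}
\end{definition}

Thus $\mu_n=\max_{S\in R_n}\sw(S)$, $\nu_n=\max_{S\in\cR_n}\scw(S)$, and $\cR_n\subseteq R_n$.

The de Bruijn graph $G_k$ has vertex set $\Sigma^k$. Each word of length $k+1$ is an edge, directed from its prefix of length $k$ to its suffix of length $k$. A set $S\subseteq\Sigma^n$ is a set of edges of $G_{n-1}$. Let $H(S)$ be the subgraph formed by these edges and their endpoints, and let $\din(v)$ and $\dout(v)$ be the in-degree and the out-degree of $v$ in $H(S)$. Both degrees are at most $2$. We write
\[
V=2^{n-1},\qquad N=2^n
\]
for the numbers of vertices and edges of $G_{n-1}$.

A walk \emph{covers} $S$ if the set of edges which it uses is exactly $S$. A witness of length $L+n-1$ is the same as a covering walk with $L$ edges, and a circular witness of length $L$ is the same as a closed covering walk with $L$ edges. In particular, $S\in\cR_n$ if and only if $H(S)$ is strongly connected.

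\subsection{m-Sequences and their Complements}

Let $c(x)=\sum_{i=0}^m c_ix^i$ be a primitive polynomial of degree $m\ge2$ over $\mathbb F_2$. A nonzero sequence $s$ with $\sum_i c_is_{t+i}=0$ for all $t$ is an \emph{m-sequence} of order $m$. Such a sequence exists for every $m$. It has period $2^m-1$, and every nonzero word of length $m$ occurs exactly once in a period~\cite{Gol}. Let $\bar s$ be the complement of $s$. In a period of $\bar s$, every word of length $m$ other than $1^m$ occurs exactly once.

\begin{lemma}
\label{lem:complement}
The windows of length $m+1$ in one period of $s$ and one period of $\bar s$ are $2^{m+1}-2$ distinct words, and none of them is constant.
\end{lemma}
\begin{proof}
Within each of the two sequences these windows are distinct, since their prefixes of length $m$ are distinct. A window $x_0\cdots x_m$ of $s$ satisfies $\sum_ic_ix_i=0$. As $c$ is irreducible and $m\ge2$, we have $c(1)=1$, so a window of $\bar s$ satisfies $\sum_ic_ix_i=1$. Hence the two sequences have no common window of length $m+1$. The word $0^{m+1}$ does not occur in $s$, and it does not satisfy the equation of $\bar s$. By complementation, $1^{m+1}$ does not occur in either sequence.
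\end{proof}

The next lemma gives a sparse cycle which is close to every vertex.

\begin{lemma}
\label{lem:backbone}
Let $1\le j\le n-3$. There is a cycle $Z$ in $G_{n-1}$ with fewer than $N/2^{j+1}$ edges such that every vertex has a walk to $Z$ and a walk from $Z$, each with at most $j+1$ edges.
\end{lemma}
\begin{proof}
Let $r=n-1-j$, and let the edges of $Z$ be the windows of length $n$ of an m-sequence of order $r$. There are $2^r-1$ of them. If the last $r$ letters of a vertex are not all zero, then they occur in the m-sequence, and appending the next $j$ letters of that sequence leads to a vertex of $Z$. If they are all zero, we first append a one. The walk from $Z$ is obtained in the same way, by prepending letters.
\end{proof}

\section{Potentials and Upper Bounds}
\label{sec:upper}

In this section we give a min-max formula for the length of a shortest witness. It is applied first to ordinary witnesses and then to circular ones.

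\subsection{A Min-Max Formula}

\begin{definition}
A \emph{potential} for $S$ is an integer function $\varphi$ on the vertices of $H(S)$ such that $\varphi(v)\le\varphi(u)+1$ for every edge $u\to v$ of $S$. The \emph{cost} of the edge $e=(u\to v)$ is
\[
c_\varphi(e)=1+\varphi(u)-\varphi(v)\ge0 ,
\]
and the \emph{value} of the potential is $\Phi(\varphi)=\sum_{e\in S}c_\varphi(e)$. The vertices $v$ with $\varphi(v)=\ell$ form \emph{level} $\ell$.
\end{definition}

Suppose that a walk from $x$ to $y$ covers $S$, has $L$ edges, and uses the edge $e$ exactly $f_e$ times. Summing the costs along the walk gives
\begin{equation}
\label{eq:walk}
L=\sum_{e\in S}f_e\,c_\varphi(e)+\varphi(y)-\varphi(x)\ \ge\ \Phi(\varphi)+\varphi(y)-\varphi(x).
\end{equation}
Collecting the terms of $\Phi(\varphi)$ by vertices gives
\begin{equation}
\label{eq:vertex}
\Phi(\varphi)=|S|+\sum_v\varphi(v)\bigl(\dout(v)-\din(v)\bigr),
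\qquad
|S|=\frac12\sum_v\bigl(\dout(v)+\din(v)\bigr).
\end{equation}

We use the following standard form of duality for network flows~\cite[Ch.~9]{AMO}. Consider a feasible minimum cost flow problem with integer supplies, integer lower bounds, no upper bounds, and nonnegative integer arc lengths. Then there are an integral optimal flow and an integer function $\varphi$ on the nodes such that $\varphi(v)-\varphi(u)$ is at most the length of $u\to v$ for every arc, with equality whenever the flow on the arc exceeds its lower bound.

\begin{lemma}
\label{lem:minmax}
With both maxima taken over all potentials for $S$,
\begin{align*}
\scw(S)&=\max_\varphi\ \Phi(\varphi) &&\text{for } S\in\cR_n,\\
\sw(S)&=n-1+\max_\varphi\ \bigl(\Phi(\varphi)-(\max\varphi-\min\varphi)\bigr) &&\text{for } S\in R_n .
\end{align*}
\end{lemma}
\begin{proof}
In both cases the left side is at least the right side by~\eqref{eq:walk}.

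For the converse, give every edge of $H(S)$ length $1$ and lower bound $1$. If $S\in\cR_n$, then a circulation exists. Take an integral optimal circulation $f$ and the associated function $\varphi$. This function is a potential, and $c_\varphi(e)=0$ whenever $f_e>1$. The connected multigraph with $f_e$ copies of each edge $e$ has an Eulerian circuit. This circuit is a closed covering walk for which~\eqref{eq:walk} is an equality.

If $S\in R_n$, add a source of supply $1$ with an arc to every vertex, and a sink of demand $1$ with an arc from every vertex. The new arcs have length $0$ and lower bound $0$. A witness shows that the problem is feasible. An integral optimal flow uses one arc from the source, to a vertex $x$, and one arc to the sink, from a vertex $y$. The conditions on the new arcs say that $\varphi(x)=\max\varphi$ and $\varphi(y)=\min\varphi$ on $H(S)$. The multigraph now has an Eulerian trail from $x$ to $y$, and~\eqref{eq:walk} is again an equality.
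\end{proof}

\subsection{Ordinary Witnesses}

\begin{theorem}
\label{thm:mu-upper}
If $n\ge4$ and $S\in R_n$, then $\sw(S)\le4^{n-2}+2^{n-2}+n$.
\end{theorem}
\begin{proof}
Let $\delta(v)=\dout(v)-\din(v)$. A vertex of in-degree $0$ is visited by a covering walk only at its start, so its out-degree is $1$. Similarly, a vertex of out-degree $0$ has in-degree $1$. Hence $\delta(v)\in\{-1,0,1\}$. Since $\sum_v\delta(v)=0$, the values $1$ and $-1$ are taken equally often, say $a$ times each. A vertex with $\delta(v)\ne0$ has $\dout(v)+\din(v)\le3$, and therefore
\[
|S|\le3a+2(V-2a)=2V-a .
\]

Let $\varphi$ be a potential. For $\min\varphi\le\ell<\max\varphi$, put $\Delta_\ell=\sum_{\varphi(v)>\ell}\delta(v)$. This is the number of edges from $\{\varphi>\ell\}$ to $\{\varphi\le\ell\}$, minus the number of edges in the opposite direction. By~\eqref{eq:vertex},
\begin{equation}
\label{eq:threshold}
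\Phi(\varphi)-(\max\varphi-\min\varphi)=|S|+\sum_\ell(\Delta_\ell-1).
\end{equation}

If level $\ell$ is empty, then no edge goes from $\{\varphi\le\ell\}$ to $\{\varphi>\ell\}$. A covering walk then crosses in the other direction at most once, so $\Delta_\ell-1\le0$. For the nonempty levels, the numbers $i_\ell=|\{v:\varphi(v)\le\ell\}|$ are distinct elements of $\{1,\ldots,V-1\}$. Since $\Delta_\ell$ also equals $-\sum_{\varphi(v)\le\ell}\delta(v)$, we have
\[
\Delta_\ell\le\min\{i_\ell,\ V-i_\ell,\ a\}.
\]
If $a\ge1$, it follows that~\eqref{eq:threshold} is at most
\begin{align*}
2V-a+\sum_{i=1}^{V-1}\bigl(\min\{i,V-i,a\}-1\bigr)
&=2V-a+a(V-a)-(V-1)\\
&=V+1+a(V-1-a)\ \le\ \frac{V^2}4+\frac V2+1 .
\end{align*}
If $a=0$, then~\eqref{eq:threshold} is at most $2V$, which is smaller than this bound because $V\ge8$. The theorem follows from Lemma~\ref{lem:minmax}.
\end{proof}

\subsection{Circular Witnesses}

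For a closed walk, the two constant vertices are responsible for a term which is linear in $n$. To find it, we compare the contribution of each vertex with its largest possible value.

\begin{theorem}
\label{thm:nu-upper}
If $n\ge6$ and $S\in\cR_n$, then $\scw(S)\le4^{n-2}+3\cdot2^{n-2}-2n+4$.
\end{theorem}
\begin{proof}
Let $\varphi$ be a potential. Since $H(S)$ is strongly connected, all degrees are $1$ or $2$. For the same reason the values of $\varphi$ are consecutive, and an edge leads from each level, except the highest, to the next one. Let $K$ be the number of levels, and put
\[
h=\lceil K/2\rceil,\qquad D=h-\tfrac12,\qquad r=V/2-h\ge0 .
\]
Adding a real constant to $\varphi$ does not change the costs. We may therefore assume that the levels are the numbers $\pm\frac12,\pm\frac32,\ldots,\pm D$, except that $-D$ is missing when $K$ is odd.

By~\eqref{eq:vertex}, $\Phi(\varphi)=\sum_vt(v)$, where
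\[
t(v)=
\begin{cases}
\frac32+\varphi(v)&\text{if }(\din(v),\dout(v))=(1,2),\\
\frac32-\varphi(v)&\text{if }(\din(v),\dout(v))=(2,1),\\
\din(v)&\text{if }\din(v)=\dout(v).
\end{cases}
\]
Hence $\varepsilon(v)=\frac32+|\varphi(v)|-t(v)$ is nonnegative. Choose one representative in each level. For each of the other $V-K$ words $v\in\Sigma^{n-1}$, put $\rho(v)=D-|\varphi(v)|$ if $v$ is a vertex of $H(S)$, and $\rho(v)=\frac32+D$ if it is not. The sum of $|\varphi|$ over the representatives is $h^2-(2h-K)D$. Therefore
\[
\Phi(\varphi)=\frac{3V}2+h^2+(V-2h)D-\sum\varepsilon-\sum\rho=\frac{V^2}4+\frac{3V}2-\Lambda,
\]
where
\[
\Lambda=r(r+1)+\sum\varepsilon+\sum\rho .
\]
The number $\Lambda$ is an integer and all its terms are nonnegative. By Lemma~\ref{lem:minmax}, it suffices to show that $\Lambda\ge2n-4$.

Assume that $\Lambda\le2n-5$. Then $r\le n-4$, so $h\ge2^{n-2}-n+4\ge2n+2$, and in particular $\Lambda<h-2$. A missing word would contribute $h+1$ to $\Lambda$, so $z=0^{n-1}$ and $z'=1^{n-1}$ are vertices of $H(S)$. Apart from its loop, each of them has one entering edge and one leaving edge in $G_{n-1}$, and both edges belong to $S$ by strong connectivity. Hence
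\begin{equation}
\label{eq:constant}
\varepsilon(z)\ge|\varphi(z)|-\tfrac12,\qquad\varepsilon(z')\ge|\varphi(z')|-\tfrac12 .
\end{equation}
Let $E=\max\{|\varphi(z)|,|\varphi(z')|\}$. By~\eqref{eq:constant} we have $E<D-1$, so neither $z$ nor $z'$ is in the lowest or the highest level. If a level $\ell$ with $|\ell|\le E$ contained two vertices, then
\[
\Lambda\ge(D-E)+(E-\tfrac12)=h-1,
\]
which is impossible. These levels are therefore single vertices, and they form a directed path. After complementing all words if necessary, $\varphi(z)<\varphi(z')$. The distance from $z$ to $z'$ in $G_{n-1}$ is $n-1$, so
\begin{equation}
\label{eq:distance}
\varphi(z')-\varphi(z)\ge n-1 .
\end{equation}

The edge which enters the level of $z$ from below must be $10^{n-2}\to z$. The edge which leaves it upwards must be $z\to y$, where $y=0^{n-2}1$. Hence $\varphi(y)=\varphi(10^{n-2})+2$, the edge $10^{n-2}\to y$ is not in $S$, and $\din(y)=1$. If $\varphi(z)\le-\frac32$, then $\varphi(y)\le-\frac12$, so $t(y)\le1$ and $\varepsilon(y)\ge-\varphi(z)-\frac12$. Together with~\eqref{eq:constant}, this gives
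\[
\varepsilon(z)+\varepsilon(y)\ge-2\varphi(z)-1 .
\]
This inequality is trivial if $\varphi(z)\ge-\frac12$. In the same way, $y'=01^{n-2}$ lies one level below $z'$, it has $\dout(y')=1$, and
\[
\varepsilon(z')+\varepsilon(y')\ge2\varphi(z')-1 .
\]
The four vertices $z,y,z',y'$ are distinct. Adding the last two inequalities and using~\eqref{eq:distance} gives $\Lambda\ge2n-4$, a contradiction.
\end{proof}

\section{Sets with Long Shortest Witnesses}
\label{sec:construct}

We now construct sets which attain or approach the bounds of Section~\ref{sec:upper}. Throughout this section $n\ge4$, $m=n-2$, and $M=2^m-1$. The first construction starts from any circular word whose windows of length $m+1$ are distinct. It yields a set whose witnesses are long when the equal windows of length $m$ are far apart.

\begin{construction}
\label{con:trail}
Let $g_0,g_1,\ldots,g_L=g_0$ be a closed walk in $G_m$ whose edges $v_1,\ldots,v_L$ are distinct, where $v_i$ leads from $g_{i-1}$ to $g_i$. The words $v_i$ are vertices of $G_{n-1}$, and $v_j\to v_{i+1}$ is an edge of that graph if and only if $g_j=g_i$. Define
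\[
S=\{\,v_j\to v_{i+1}\ :\ 0\le i\le L-1,\ \ 1\le j\le L,\ \ i\le j,\ \ g_i=g_j\,\}.
\]
\end{construction}

\begin{lemma}
\label{lem:trail}
The set $S$ of Construction~\ref{con:trail} is circularly representable. The function $\varphi(v_i)=i$ is a potential for $S$, and
\[
\Phi(\varphi)=\sum_{0\le i<j\le L,\ g_i=g_j}(j-i).
\]
\end{lemma}
\begin{proof}
The pairs with $i=j$ and the pair $(0,L)$ give the cycle $v_1\to\cdots\to v_L\to v_1$, so $H(S)$ is strongly connected. Distinct pairs give distinct edges, and the cost of $v_j\to v_{i+1}$ is $j-i\ge0$.
\end{proof}

\begin{construction}
\label{con:laps}
Let $s$ be an m-sequence of order $m$, and let $g$ be a nonconstant word of length $m$. Let $g_0=g,g_1,\ldots,g_M=g$ be consecutive windows of length $m$ in $\bar s$. Let $g_M=g,g_{M+1},\ldots,g_{2M}=g$ be consecutive windows of length $m$ in $s$. Let $p$ and $p'$ be the indices for which $g_p=0^m$ and $g_{p'}=1^m$.
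\end{construction}

By Lemma~\ref{lem:complement}, this is a closed walk in $G_m$ whose edges are distinct nonconstant words. We have $0<p<M<p'<2M$. Every nonconstant word other than $g$ occurs once with an index in $\{1,\ldots,M-1\}$ and once with an index in $\{M+1,\ldots,2M-1\}$.

\subsection{The Exact Value for Ordinary Witnesses}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Apply Construction~\ref{con:trail} to the walk of Construction~\ref{con:laps}. In the sum of Lemma~\ref{lem:trail}, the three occurrences of $g$ contribute $M+M+2M$. The other words contribute
\[
\Bigl(\sum_{j=M+1}^{2M-1}j-p'\Bigr)-\Bigl(\sum_{i=1}^{M-1}i-p\Bigr)=M(M-1)-(p'-p).
\]
Hence $\Phi(\varphi)=M^2+3M-(p'-p)$.

The constant words are not vertices of $H(S)$, and so $v_{p+1}=0^m1$ and $v_{p'}=01^m$. Let
\[
S'=S\cup\{0^n,\ 0^{n-1}1,\ 01^{n-1},\ 1^n\}.
\]
The new edges are the loop at $0^{n-1}$, the edge $0^{n-1}\to v_{p+1}$, the edge $v_{p'}\to1^{n-1}$, and the loop at $1^{n-1}$. Since $H(S)$ is strongly connected, $S'$ is representable. Every walk which covers $S'$ uses the four new edges, and its part inside $H(S)$ is a walk from $v_{p+1}$ to $v_{p'}$ which covers $S$. By~\eqref{eq:walk}, the number of its edges is at least
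\[
4+\Phi(\varphi)+p'-(p+1)=M^2+3M+3=4^m+2^m+1 .
\]
Thus $\sw(S')\ge4^{n-2}+2^{n-2}+n$, which matches Theorem~\ref{thm:mu-upper}. Finally, $4^{n-2}>(n-1)2^n$ for $n\ge7$.
\end{proof}

\begin{example}
Let $n=4$, $s=011011\cdots$, and $g=01$. The walk of Construction~\ref{con:laps} is
\[
01,\ 10,\ 00,\ 01,\ 11,\ 10,\ 01,
\]
so $p=2$, $p'=4$, and $\Phi(\varphi)=16$. The set $S'$ is $\Sigma^4\setminus\{0101,1000,1110\}$. One of its shortest witnesses is $000010011001101001101111$, of length $24$.
\end{example}

\subsection{Circular Witnesses and Trinomials}

The positions $p$ and $p'$ cancelled in the last proof. For circular witnesses they do not cancel, and $g$ should be chosen to make $p'-p$ small. Let $\tau_m$ be the least degree of a trinomial $x^{i+j}+x^j+1$, with $i,j\ge1$, which is divisible by a primitive polynomial of degree $m$.

\begin{lemma}
\label{lem:tau}
Such a trinomial exists for every $m\ge2$, and $\tau_m\le4\lceil2\cdot2^{3m/4}\rceil$.
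\end{lemma}
\begin{proof}
Let $Q=2^m$, let $L=\lceil2Q^{3/4}\rceil$, and let $\alpha$ be a primitive element of $\mathbb F_Q$. We need a solution of $\alpha^i+\alpha^{-j}=1$ with $1\le i,j\le2L$. Each $x\in\mathbb F_Q\setminus\{0,1\}$ gives a solution with $1\le i,j<M$, so we may assume that $2L<M$.

Define $w(\alpha^i)=\max\{0,1-|i-L|/L\}$ for $0\le i<M$, and expand $w=\sum_\chi\hat w(\chi)\chi$ in the multiplicative characters of $\mathbb F_Q$. Since $w$ is a translate of the normalized autocorrelation of $\{\alpha,\ldots,\alpha^L\}$,
\[
|\hat w(\chi)|=\frac1{ML}\Bigl|\sum_{i=1}^L\chi(\alpha^i)\Bigr|^2 .
\]
By orthogonality $\sum_\chi|\hat w(\chi)|=1$, and the coefficient of the trivial character is $L/M$. The Jacobi sum $\sum_{x\ne0,1}\chi(x)\psi(1+x)$ has absolute value at most $\sqrt Q$ unless both characters are trivial~\cite[Ch.~5]{LN}. Therefore
\[
\sum_{x\ne0,1}w(x)\,w\bigl((1+x)^{-1}\bigr)\ \ge\ \frac{L^2(Q-2)}{M^2}-\sqrt Q\ \ge\ \frac{L^2}{2Q}-\sqrt Q\ >\ 0 .
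\]
A nonzero term of this sum gives the required solution.
\end{proof}

\begin{theorem}
\label{thm:nu-lower}
For every $n\ge4$, we have $\nu_n\ge4^{n-2}+3\cdot2^{n-2}-2\tau_{n-2}$.
\end{theorem}
\begin{proof}
Let $x^{i+j}+x^j+1$ have degree $\tau_m$ and a primitive factor of degree $m$. Evaluation at a root of this factor shows that neither $i$ nor $j$ is a multiple of $M$. By minimality, $i,j<M$. Let $s$ be an m-sequence of this factor, and let $X_t$ be its windows of length $m$, indexed so that $X_0=1^m$. Then $X_i+X_0+X_{-j}=0^m$. Hence the nonconstant word $g=X_{-j}$ is the complement of $X_i$. It occurs $j$ steps before $1^m$ in $s$, and $i$ steps after $0^m$ in $\bar s$. With this $g$, Construction~\ref{con:laps} has $p=M-i$ and $p'=M+j$, so $p'-p=\tau_m$.

Insert into the walk the loops of $G_m$ at $0^m$ and at $1^m$. The edges remain distinct. With $Q=2^m$, the word $g$ now has the indices $0,Q,2Q$. The word $0^m$ has the indices $p,p+1$, and $1^m$ has the indices $p'+1,p'+2$. Apply Construction~\ref{con:trail} to the new walk. By Lemma~\ref{lem:trail},
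\[
\Phi(\varphi)=4Q+2+\bigl(Q(Q-1)-(2p'+3)+(2p+1)\bigr)=Q^2+3Q-2\tau_m ,
\]
and the claim follows from~\eqref{eq:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
The upper bound is Theorem~\ref{thm:nu-upper} for $n\ge6$. For $n=4$ and $n=5$ it follows from the values $\nu_4=24$ and $\nu_5=82$ computed in~\cite{TS}. The lower bound follows from Theorem~\ref{thm:nu-lower} and Lemma~\ref{lem:tau}. If there is a primitive trinomial of degree $n-2$, then $\tau_{n-2}=n-2$, and Theorem~\ref{thm:nu-lower} meets the upper bound.
\end{proof}

Primitive trinomials exist in each of the degrees $2,\ldots,7$. This gives the values in Table~\ref{tab:values}. The columns $n=4$ and $n=5$ agree with the exhaustive computation in~\cite{TS}.

\begin{table}[h]
\caption{Largest lengths of shortest witnesses.}
\label{tab:values}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & 4 & 5 & 6 & 7 & 8 & 9\\
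\hline
$\mu_n$ & 24 & 77 & 278 & 1063 & 4168 & 16521\\
$\nu_n$ & 24 & 82 & 296 & 1110 & 4276 & 16754\\
\hline
$(n-1)2^n$ & 48 & 128 & 320 & 768 & 1792 & 4096\\
upper bound of~\cite{TS} & 72 & 272 & 1056 & 4160 & 16512 & 65792\\
\hline
\end{tabular}
\end{table}

\section{Enumeration of Representable Sets}
\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. Almost all edges of $G_{n-1}$ are first partitioned into copies of a fixed butterfly graph. The count then factors over the copies, and strong connectivity is restored by adding few edges.

\subsection{Packing Butterflies into the de Bruijn Graph}

\begin{definition}
The \emph{butterfly} $B_h$ has the vertices $(i,y)$, where $0\le i\le h$ and $y\in\Sigma^h$. For $1\le i\le h$, there is an edge of \emph{stage} $i$ from $(i-1,y)$ to $(i,y')$ whenever $y$ and $y'$ agree outside coordinate $i$. A vertex $(i,y)$ is an \emph{input} if $i=0$, an \emph{output} if $i=h$, and \emph{inner} otherwise.
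\end{definition}

The graph $B_h$ has $h2^{h+1}$ edges. Each word $u$ of length $n-1-h$ defines a graph homomorphism
\[
\iota_u:B_h\to G_{n-1},\qquad \iota_u(i,y)=y_{i+1}\cdots y_h\,u\,y_1\cdots y_i .
\]
It maps the edges of stage $i$ bijectively onto the words $x\in\Sigma^n$ with $x[h-i+2,n-i]=u$.

\begin{lemma}
\label{lem:pack}
Fix $h$ and let $n\to\infty$. There is a set $U\subseteq\Sigma^{n-1-h}$ such that the edges $\iota_u(e)$, for $u\in U$ and $e$ an edge of $B_h$, are all distinct, and their number is $(1-o(1))N$.
\end{lemma}
\begin{proof}
Let $k=\lceil3\log_2n\rceil$, and fix a linear order on $\Sigma^k$. The \emph{anchor} of a word is the leftmost occurrence of its least window of length $k$. Let $U$ consist of the words of length $n-1-h$ whose anchor starts at a position divisible by $h$ and has at least $h$ letters on each side.

Suppose that, for some $x\in\Sigma^n$, two of the $h$ factors $x[h-i+2,n-i]$ belong to $U$. They are shifted by less than $h$, so the anchor of each lies inside both. Hence they have the same anchor in $x$. Its positions in the two factors cannot both be divisible by $h$, a contradiction. This proves that the edges are distinct.

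If the anchor of $x$ has at least $2h$ letters on each side, then it is also the anchor of each of the $h$ factors, and exactly one of them belongs to $U$. It remains to choose the order so that almost all $x$ have this property. Choose the order and the word $x$ uniformly and independently. Two windows of length $k$ at different positions are equal with probability $2^{-k}$, even if they overlap; the same count is used in~\cite[Theorem~8]{CEKVVY}. So all windows of $x$ are distinct with probability at least $1-n^22^{-k}\ge1-1/n$. For such an $x$, the anchor is uniformly distributed over the $n-k+1$ positions. The property therefore fails with probability at most $1/n+4h/(n-k+1)=o(1)$, and some order does at least as well as the average.
\end{proof}

\subsection{Existence of the Growth Constant}

A set of edges is \emph{closed} at a vertex $v$ if it contains an edge entering $v$ exactly when it contains an edge leaving $v$. Let $b_h$ be the number of sets of edges of $B_h$ which are closed at all inner vertices, and put
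\[
\gamma_h=b_h^{1/(h2^{h+1})},\qquad\eta_h=\frac{\log_2h+3}{h}.
\]
Let $\mathsf H$ denote the binary entropy function.

\begin{theorem}
\label{thm:sandwich}
For every $h\ge16$,
\[
\gamma_h\,2^{-\mathsf H(\eta_h)}\ \le\ \liminf_{n\to\infty}|\cR_n|^{1/2^n}\ \le\ \limsup_{n\to\infty}|R_n|^{1/2^n}\ \le\ \gamma_h .
\]
\end{theorem}
\begin{proof}
The middle inequality holds since $\cR_n\subseteq R_n$. Take the set $U$ of Lemma~\ref{lem:pack}, and call the images $\iota_u(B_h)$, $u\in U$, the \emph{copies}. Note that $b_h^{|U|}=\gamma_h^{N-o(N)}$. The four edges at an inner vertex of a copy are all the edges of $G_{n-1}$ at that vertex. In particular, an inner vertex of one copy belongs to no other copy.

A representable set is closed at every vertex, except possibly at the two ends of a covering walk. Hence its restriction to all but at most two copies is one of the $b_h$ sets counted above. There are $2^{o(N)}$ ways to choose the exceptional copies, the edges used in them, and the edges used outside all copies. Thus $|R_n|\le\gamma_h^N2^{o(N)}$.

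For the lower bound, choose one of the $b_h$ sets in each copy, and let $T$ be their union. Every edge of $T$ lies on a path in $T$ from an input to an output of its copy. Let $Z$ be the cycle of Lemma~\ref{lem:backbone} with $j=\lceil\log_2h\rceil$. Add to $T$ the edges of $Z$, a walk from $Z$ to every input, and a walk from every output to $Z$, each walk having at most $j+1$ edges. Call the result $S$. Every edge of $S$ lies on a walk in $S$ which starts and ends on $Z$. Hence $H(S)$ is strongly connected and $S\in\cR_n$.

The copies have at most $2^{h+1}|U|\le N/h$ inputs and outputs in total, so
\[
|S\setminus T|\le\frac N{2^{j+1}}+\frac{(j+1)N}h\le\eta_hN .
\]
Since $\eta_h\le\frac12$, a given set $S$ arises from at most $\sum_{i\le\eta_hN}\binom Ni\le2^{\mathsf H(\eta_h)N}$ sets $T$. Therefore $|\cR_n|\ge\gamma_h^{N-o(N)}2^{-\mathsf H(\eta_h)N}$.
\end{proof}

Since $\gamma_h\le2$ and $\eta_h\to0$, we obtain the following.

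\begin{corollary}
\label{cor:limit}
The sequences $|R_n|^{1/2^n}$ and $|\cR_n|^{1/2^n}$ both converge to $\gamma=\lim_{h\to\infty}\gamma_h$. Moreover, $\gamma_h2^{-\mathsf H(\eta_h)}\le\gamma\le\gamma_h$ for every $h\ge16$, so $\gamma$ can be computed to any given precision.
\end{corollary}

\subsection{Bounds on the Growth Constant}

Each stage of $B_h$ consists of $2^{h-1}$ vertex-disjoint copies of $K_{2,2}$. Following~\cite{TS} we call them \emph{nets}, and we use the local count made there. For a set $A$ of vertices of a net, let $W(A)$ be the number of sets of edges of the net whose set of endpoints is exactly $A$. Then $W(A)=7$ if $A$ contains all four vertices. We have $W(A)=1$ if $A$ is empty, or if it is one of the eight proper subsets which meet both sides. In all other cases $W(A)=0$. Hence
\[
\sum_AW(A)^2=49+9=58 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Corollary~\ref{cor:limit}, only the numerical bounds remain. The graph $B_h$ has $h2^{h-1}$ nets. If in each net we choose one of the seven sets which touch all four vertices, then the union is closed at all inner vertices. So $b_h\ge7^{h2^{h-1}}$, and $\gamma\ge7^{1/4}$.

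For the upper bound, classify the sets counted by $b_h$ according to their set $A$ of endpoints. This gives
\[
b_h=\sum_AF_0(A)F_1(A),
\]
where $A$ ranges over all sets of vertices of $B_h$, and $F_t(A)$ is the product of $W(A\cap X)$ over the nets $X$ whose stage is congruent to $t$ modulo $2$. The nets in each of the two products are vertex-disjoint. Hence $\sum_AF_t(A)^2$ has a factor $58$ for each of these nets, and a factor $2$ for each vertex which they miss. Each of the $2^{h+1}$ inputs and outputs is missed for exactly one value of $t$, and no inner vertex is missed. By the Cauchy--Schwarz inequality,
\[
b_h^2\le58^{h2^{h-1}}\,2^{2^{h+1}} .
\]
Thus $\gamma_h\le58^{1/8}2^{1/(2h)}$, and $\gamma\le58^{1/8}$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

We have determined the largest length of a shortest witness for a set of binary words of length $n$, and we have shown that the number of representable sets has a growth constant. For circular witnesses the first two terms of the largest length are determined for all $n$, but the exact value is obtained only when a suitable primitive trinomial exists. The following questions remain.

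\begin{enumerate}
\item Is $\nu_n=4^{n-2}+3\cdot2^{n-2}-2n+4$ for every $n\ge4$? The first case not covered by Theorem~\ref{thm:nu} is $n=10$. Construction~\ref{con:trail} does not require linear sequences, so nonlinear shift registers may settle the remaining cases.

\item Find $\gamma$ more accurately. Is there a closed form for it?

\item What is the largest length of a shortest witness over an alphabet with more than two letters? The proofs in Section~\ref{sec:upper} use the fact that all degrees are at most two.
\end{enumerate}

\end{document}
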